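\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\pmtt}{\mathsf{PMTT}}
\newcommand{\dt}{\mathsf{DT}}
\newcommand{\rg}{\mathsf{RG}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
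\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\da}{\!\downarrow}

\title[Partial solutions and Milliken's tree theorem]{On partial solutions to compactness problems and the strength of Milliken's tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which forms of Milliken's tree theorem imply weak K\"onig's lemma over $\omega$-models. Let $\pmtt^n_{<\infty,\ell}$ be the product form of the theorem in which strong subtrees of height $n$ are colored and a solution may use $\ell$ colors, and let $d_0,d_1,\dots$ be the Catalan numbers. By work of Cholak and Patey, this statement codes the Turing jump when $\ell<d_{n-1}$. We show that all the remaining statements hold together in an $\omega$-model with no Martin-L\"of random set. It follows that Devlin's theorem for pairs implies weak K\"onig's lemma exactly when at most three colors are allowed. In every dimension, Devlin's theorem and the Rado graph theorem fail to imply weak weak K\"onig's lemma once enough colors are allowed. Following an idea of Bienvenu, Patey, and Shafer, the proof replaces each use of compactness by a Ramsey-type variant that asks only for an infinite partial solution.
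\end{abstract}

\maketitle

\section{Introduction}

The question behind this work is \emph{when a partition theorem is proved by compactness, can the compactness be recovered from the theorem?} The model case is Ramsey's theorem for pairs. Constructions of computationally weak homogeneous sets, beginning with Seetapun's~\cite{SS}, repeatedly choose paths through infinite binary trees. Nevertheless, Liu~\cite{Liu12,Liu15} proved that Ramsey's theorem for pairs implies neither weak K\"onig's lemma ($\wkl$) nor its restriction to trees of positive measure ($\wwkl$).

Flood~\cite{Flood} isolated a fragment of compactness that Ramsey's theorem does provide. His \emph{Ramsey-type weak K\"onig's lemma} ($\rwkl$) asks for an infinite set on which some path is constant, without asking for the path. Bienvenu, Patey, and Shafer~\cite{BPS} developed this passage from complete to partial solutions for a range of problems. They also pointed out that the partial solutions are often all that a construction needs, so that models of $\rwkl$ can stand in for models of $\wkl$ when the property to be preserved is one that $\wkl$ destroys.

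We apply this idea to Milliken's tree theorem~\cite{Milliken}, which underlies the partition theorems for the rationals~\cite{Devlin} and for the Rado graph~\cite{Sauer}. Write $\pmtt^n_{<\infty,\ell}$ for its product form for strong subtrees of height $n$, with $\ell$ colors allowed in a solution. Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey~\cite{ACDMP} showed that $\pmtt^n_{<\infty,1}$ is equivalent to $\aca$ for $n\geq3$. They also showed that $\pmtt^2_{<\infty,1}$, $\pmtt^3_{<\infty,2}$, and Devlin's theorem for pairs with four colors admit cone avoidance. Since $\wkl$ admits cone avoidance too, this leaves open whether the weak forms of these theorems imply $\wkl$. The closest result on trees is due to Chong, Li, Liu, and Yang~\cite{CLLY}, who proved that the tree theorem for pairs of comparable nodes does not imply $\wwkl$. For colorings of sets of integers, Wang~\cite{Wang} proved that allowing enough colors gives cone avoidance, Patey~\cite{Patey} extended this to the avoidance of $\wkl$, and Cholak and Patey~\cite{CP} found that the exact threshold for cone avoidance is given by the Catalan numbers $d_0,d_1,\dots$.

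We settle the question for every height and every number of colors. Over $\omega$-models, $\pmtt^n_{<\infty,\ell}$ implies $\aca$ if $\ell<d_{n-1}$, and otherwise it does not even imply $\wwkl$ (Theorem~\ref{thm:classification}). If $d_n$ colors are allowed, then weak solutions exist for colorings of any complexity (Theorem~\ref{thm:strong}). In particular, Devlin's theorem for pairs with four colors, which is the least possible number, does not imply $\wwkl$. Neither do Devlin's theorem and the Rado graph theorem in any dimension, once enough colors are allowed (Theorem~\ref{thm:applications}).

These results come from a Ramsey-type K\"onig's lemma for $\Pi^0_1$ classes of colorings of finite trees (Theorem~\ref{thm:main}). Such classes arise even when the given coloring is recursive, because the forcing argument at height $n$ produces classes of colorings at smaller heights. From height three on, these are no longer colorings of single levels, which is why $\rwkl$ itself must be generalized. Our count of colors follows Cholak and Patey, and our use of products of $\Pi^0_1$ classes follows Liu. The main task is to make these methods work together when a finite approximation must be continued above all of its leaves at once.

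Section~\ref{sec:background} collects the background and states the Ramsey-type lemma. Section~\ref{sec:crowns} shows how to make a limiting color independent of the branches along which the limit is taken. Section~\ref{sec:eventual} bounds the number of limiting colors, and Section~\ref{sec:forcing} completes the proof of the Ramsey-type lemma. Section~\ref{sec:applications} draws the consequences for reverse mathematics.

\subsection{Basic notation}

A \emph{forest} $T$ consists of nonempty finite levels $T(0),T(1),\dots$ and maps from $T(m+1)$ onto $T(m)$ that send each node to its parent. Its \emph{roots} are the nodes of $T(0)$, and each root generates one of its \emph{trees}. As an oracle, a forest is the sequence of canonical codes of its levels and parent maps. If $S$ is a set of nodes and $c$ is a subset of a level, then $S[c]$ is the set of nodes of $S$ at or above a node of $c$. A \emph{transversal} of $T$ is a subset of a single level with exactly one node in each tree.

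We call finite strong subforests \emph{stems}, and we define them together with their \emph{crowns}. The empty set is the stem of height $0$, and its crowns are the transversals. If $F$ is a stem of height $h$ and $c$ is a crown of $F$, then $F\cup c$ is a stem of height $h+1$. A crown of $F\cup c$ is a subset of a single level obtained by choosing one node at or above each child of a node of $c$. The set of stems of height $n$ is $\Sc_n(T)$.

A \emph{subforest} is the result of adding crowns infinitely many times. Thus subforests are always infinite and strong. A subforest is itself a forest, and its stems are the stems of $T$ that it contains. We use two elementary facts without comment.
\begin{itemize}
\item If $c$ is a crown of $F$ and $E$ is a stem or subforest of $T[c]$, then $F\cup E$ is a stem or subforest of $T$.
\item If $\emptyset\neq c_0\subseteq c$ and $E$ is a stem or subforest of $T[c]$, then each stem $A\subseteq E$ of $T[c_0]$ equals $A^*[c_0]$ for some stem $A^*\subseteq E$ of $T[c]$. Such an $A^*$ can be chosen level by level, so any choice for an initial segment of $A$ can be continued.
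\end{itemize}

A \emph{reservoir} for $F$ is a subforest of $T[c]$ for some crown $c$ of $F$. A \emph{Mathias pair} $(F,X)$ consists of a stem and a reservoir for it. The pair $(F',X')$ \emph{extends} $(F,X)$ if $F$ is an initial segment of $F'$ and $F'\cup X'\subseteq F\cup X$.

All colorings have finitely many colors. If $f$ colors $\Sc_n(T)$ and $\Theta$ is a set of colors, then a set of nodes $S$ is \emph{$\Theta$-colored by $f$} if $f(A)\in\Theta$ for every $A\in\Sc_n(T)$ contained in $S$.

\section{Reverse mathematics background}\label{sec:background}

We refer to Simpson~\cite{Simpson} for $\rca$, $\wkl$, $\wwkl$, and $\aca$. Our models are $\omega$-models, which we identify with Turing ideals. An ideal satisfies $\aca$ when it is closed under the jump.

\subsection{Avoiding enumerations of a closed set}

Fix a nonempty $\Pi^0_1$ class $\Cc\subseteq2^\omega$, and let $\Cc_x$ be the set of initial segments of length $x$ of its members.

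\begin{definition}[see~\cite{Liu15}]
A \emph{$b$-enumeration} of $\Cc$ assigns to each $x$ a canonically coded set of at most $b$ strings of length $x$ that meets $\Cc_x$. A set is \emph{good} if it computes no $b$-enumeration of $\Cc$ for any $b$.
\end{definition}

Call a family $\Vc$ of sets of strings \emph{$b$-pierceable} if some set of at most $b$ strings meets every member of $\Vc$.

\begin{lemma}\label{lem:pierce}
Let $Z$ be good, and let $\Vc_x$, for $x\in\omega$, be families of subsets of $2^x$ that are uniformly co-r.e.\ in $Z$ and satisfy $\Cc_x\in\Vc_x$. For every $b$, some $\Vc_x$ is not $b$-pierceable.
\end{lemma}

\begin{proof}
Otherwise, given $x$, wait until some set of at most $b$ strings meets every set not yet removed from $\Vc_x$, and output it. This is a $Z$-recursive $b$-enumeration.
\end{proof}

Suppose that $Z$ is good and that $T$ is a $Z$-recursive forest. A \emph{functional with bound $b$} is a $Z$-recursive functional $\Phi$ such that $\Phi^G(x)$, when defined, is a set of at most $b$ strings of length $x$. For a stem $F$, we write $\Phi^F(x)\da$ if the computation halts after reading only the levels of $F$. The \emph{tests} are the following countably many families of stems:
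\begin{align*}
\Uc_\Phi&=\{F:\exists x(\Phi^F(x)\da\wedge\Phi^F(x)\cap\Cc_x=\emptyset)\},\\
\Uc_h&=\{F:\text{$F$ has height at least $h$}\}.
\end{align*}
Every test is r.e.\ in $Z$ and closed under end-extension. A Mathias pair $(F,X)$ \emph{decides} $\Uc$ if $F\in\Uc$ or if no stem $E$ of $X$ has $F\cup E\in\Uc$.

\begin{lemma}\label{lem:mathias}
Let $(F_i,X_i)_{i\in\omega}$ be Mathias pairs, each extending the previous one, with every $Z\oplus X_i$ good. If every test is decided by one of the pairs, then $G=\bigcup_iF_i$ is a subforest and $Z\oplus G$ is good.
\end{lemma}

\begin{proof}
A pair decides $\Uc_h$ only if its stem is in $\Uc_h$, so $G$ is a subforest. Suppose that $\Phi^G$ is a $b$-enumeration. No $F_i$ is in $\Uc_\Phi$, so for some $i$ there is no stem $E$ of $X_i$ with $F_i\cup E\in\Uc_\Phi$. Given $x$, search for a stem $E$ of $X_i$ with $\Phi^{F_i\cup E}(x)\da$, and output that value. This is a $b$-enumeration recursive in $Z\oplus X_i$, a contradiction.
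\end{proof}

A \emph{good ideal} is a countable Turing ideal of good sets. Several statements below say that every instance recursive in a good set $Z$ has a solution $G$ with $Z\oplus G$ good. By dovetailing, every good set belongs to a good ideal that is \emph{closed} under any given countable list of such statements, meaning that each instance in the ideal has a solution in the ideal.

\subsection{The Halpern--L\"auchli theorem and Milliken's tree theorem}

We need two standard forms of the Halpern--L\"auchli theorem. Say that a set of nodes $M$ \emph{dominates} a set of nodes $S$ if every node of $S$ has a node of $M$ at or above it.

\begin{theorem}[\cite{HL}; see \cite{DK,Todorcevic}]\label{thm:HL}
Let the transversals of a forest $T$ be finitely colored.
\begin{itemize}
\item[(i)] There is a subforest all of whose transversals have the same color.
\item[(ii)] There are a transversal $\pi$ and a color $i$ with the following property. For each $h$ at least the level of $\pi$, some subset $M$ of a single level dominates $T(h)[\pi]$, and every transversal contained in $M$ has color $i$.
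\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:HL}
For every forest $T$ and finite set of colors, there is an $m$ such that every coloring of the transversals in $T(m)$ admits a transversal $\pi$ below level $m$ and a set $M\subseteq T(m)$ that dominates the children of the nodes of $\pi$ and whose transversals all have the same color.
\end{corollary}

\begin{proof}
Otherwise, combine counterexamples for all $m$ into one coloring, and apply Theorem~\ref{thm:HL}~(ii) with $h$ one more than the level of $\pi$.
\end{proof}

\begin{definition}
$\pmtt^n_{<\infty,\ell}$ is the statement ``for every forest $T$ and every finite coloring of $\Sc_n(T)$, there is a subforest $G$ such that $\Sc_n(G)$ uses at most $\ell$ colors.'' $\rt^n_{<\infty,\ell}$ is its restriction to the forest with one node on each level.
\end{definition}

The Catalan numbers are given by $d_0=1$ and $d_{n+1}=\sum_{i\leq n}d_id_{n-i}$, so they begin $1,1,2,5,14$.

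\begin{theorem}[Cholak and Patey~\cite{CP}]\label{thm:CP}
If $1\leq\ell<d_{n-1}$, then for every $Z$ there is a $Z$-recursive instance of $\rt^n_{<\infty,\ell}$ all of whose solutions $H$ satisfy $Z'\leq_TZ\oplus H$.
\end{theorem}

\subsection{A Ramsey-type K\"onig's lemma for stems}

An instance of $\rwkl$ is a nonempty $\Pi^0_1$ class of $2$-colorings of $\omega$, and a solution is an infinite set that is homogeneous for some member. We make the same modification to $\pmtt^n_{<\infty,d_{n-1}}$.

\begin{theorem}\label{thm:main}
Let $n\geq1$, let $Z$ be good, let $T$ be a $Z$-recursive forest, and let $Q$ be a nonempty $\Pi^{0,Z}_1$ class of $k$-colorings of $\Sc_n(T)$. There are an $f\in Q$ and a subforest $G$ such that $Z\oplus G$ is good and $f$ takes at most $d_{n-1}$ values on $\Sc_n(G)$.
\end{theorem}

The coloring $f$ is not required to be good, and in general it cannot be. We write $\R(n)$ for the case $n$ of Theorem~\ref{thm:main}. The next three sections prove $\R(n)$ by induction.

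\section{Colorings of crowns}\label{sec:crowns}

The limiting color of a stem may depend on the branches along which the stem is continued. Here we remove this dependence. The problem is a version, for stems of any bounded height, of the tree Erd\H{o}s--Moser theorem of~\cite{DP} and the tree-split principle of~\cite{CLLY}. This section does not use the induction hypothesis.

Fix $N\geq1$ and a forest $T$. Levels of the forests $T[c]$ keep the numbers they have in $T$.

\begin{definition}
Let $c$ be a nonempty subset of a level of $T$, and let $m$ be at least that level.
\begin{itemize}
\item An \emph{$m$-labeling} of $T[c]$ assigns a color to each pair $(A,b)$, where $A$ is a nonempty stem of $T[c]$ of height at most $N$ and $b\subseteq T(m)$ is a crown of $A$.
\item A stem $E$ of $T[c]$ is \emph{regular} for an $m$-labeling $w$ if it has a crown $e\subseteq T(m)$ such that, for each $A\subseteq E$ as above, $w(A,b)$ is the same for all crowns $b\subseteq e$ of $A$.
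\item A family of stems of $T[c]$ is \emph{$k$-small} if for every $m$ there is an $m$-labeling with $k$ colors for which no member of the family is regular. It is \emph{small} if it is $k$-small for some $k$.
\end{itemize}
\end{definition}

Taking products of labelings shows that a finite union of small families is small. A small family does not contain the empty stem. The family of stems of height $1$ is not small, as $c$ is regular for every labeling at the next level. For a $Z$-recursive forest and a $Z$-r.e.\ family, being $k$-small is uniformly $\Pi^{0,Z}_1$, because there are only finitely many $m$-labelings with $k$ colors.

\begin{lemma}\label{lem:extend}
Let $\Ec$ and $\Fc$ be families of stems of $T[c]$, with $\Ec$ small and $\Fc$ not small. There are an $E\in\Fc$ and a crown $c'$ of $E$ such that the family of stems $E'$ of $T[c']$ with $E\cup E'\in\Ec$ is small.
\end{lemma}

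\begin{proof}
We may assume that $T[c]=T$. Let the labelings $w_{m'}$ witness that $\Ec$ is $k$-small. Choose $m$ such that every $m$-labeling with $k$ colors has a regular member of $\Fc$. Color each transversal $x$ of $T[T(m)]$, say at level $m'$, by the $m$-labeling
\[
(A,b)\longmapsto w_{m'}(A,x[b]).
\]
Theorem~\ref{thm:HL}~(ii) gives a transversal $\pi$ of $T[T(m)]$ and a color $\tau$. Let $E\in\Fc$ be regular for $\tau$ with crown $e\subseteq T(m)$, and let $c'=\pi[e]$.

Fix $h$ at least the level of $\pi$. Take the corresponding set $M\subseteq T(m')$, and choose a node $s(u)\in M$ at or above each $u\in T(h)[\pi]$. Define an $h$-labeling $w'$ of $T[c']$ by letting $w'(A^*,b^*)$ list the colors
\[
w_{m'}\bigl(A_0\cup A^*[c_0],\,s(b^*[c_0])\bigr).
\]
Here $A_0\subseteq E$ ranges over the stems, possibly empty, whose height plus that of $A^*$ is at most $N$, and $c_0\subseteq c'$ ranges over the crowns of $A_0$. The number of possible lists is bounded independently of $h$.

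Suppose that $E'$ is regular for $w'$ with crown $e'$. It suffices to show that $E\cup E'$ is regular for $w_{m'}$ with crown $s(e')$, for then $E\cup E'\notin\Ec$. So consider a nonempty stem $A\subseteq E\cup E'$ of height at most $N$ and a crown $b\subseteq s(e')$ of $A$.

If $A\subseteq E$, then the ancestors of $b$ at level $m$ form a crown $b_0\subseteq e$ of $A$, and $b=x[b_0]$ for some transversal $x\subseteq M$. Hence $w_{m'}(A,b)=\tau(A,b_0)$, which is independent of $b$ by the regularity of $E$. Otherwise, write $A=A_0\cup A^*[c_0]$ with $A^*\subseteq E'$ and with $A_0$ and $c_0$ as above. Then $b=s(b^*[c_0])$ for some crown $b^*\subseteq e'$ of $A^*$. So $w_{m'}(A,b)$ is a fixed entry of $w'(A^*,b^*)$, which is independent of $b$ by the regularity of $E'$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $Z$ be good, let $T$ be $Z$-recursive, and let $\Ec_0$ be a small family of stems of $T$, of any complexity, that is closed under end-extension. There is a subforest $G$ with $Z\oplus G$ good and with no initial segment in $\Ec_0$.
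\end{lemma}

\begin{proof}
Given a stem $F$, a crown $c$ of $F$, and a family $\Ec$ of stems of $T$, let $\Ec/F$ be the family of stems $E$ of $T[c]$ with $F\cup E\in\Ec$. We use conditions $(F,c,\Ec)$ in which $\Ec$ is closed under end-extension and $\Ec/F$ is small. In particular $F\notin\Ec$. We start from $(\emptyset,T(0),\Ec_0)$, and we extend a condition either by enlarging $\Ec$ or by applying Lemma~\ref{lem:extend} to lengthen $F$. The union $G$ of the stems then has no initial segment in any of the families $\Ec$. We can always add a level, because the stems of height $1$ do not form a small family.

It remains to defeat a functional $\Phi$ with bound $b$. If $\Uc_\Phi/F$ is not small, then Lemma~\ref{lem:extend} extends $F$ to a member of $\Uc_\Phi$. Suppose instead that $\Uc_\Phi/F$ is $k$-small. For $V\subseteq2^x$, let $\Uc_{x,V}$ consist of the stems $F'$ for which $\Phi^{F'}(x)$ is defined and disjoint from $V$, and let
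\[
\Vc_x=\{V\subseteq 2^x:\text{$\Uc_{x,V}/F$ is $k$-small}\}.
\]
These families are uniformly co-r.e.\ in $Z$, and $\Cc_x\in\Vc_x$. By Lemma~\ref{lem:pierce}, some $\Vc_x$ is not $b$-pierceable. Every $F'$ with $\Phi^{F'}(x)\da$ therefore belongs to $\bigcup_{V\in\Vc_x}\Uc_{x,V}$. Adding this finite union to $\Ec$ gives a condition that forces $\Phi^G(x)$ to diverge.
\end{proof}

\begin{proposition}\label{prop:crowns}
Let $Z$ be good, and let $T$ be $Z$-recursive. For each nonempty stem $A$ of height at most $N$, let $m(A)$ be a level above $A$, and let $\gamma_A$ be a $k$-coloring of the crowns of $A$ at that level. Color each higher crown of $A$ by the color of its set of ancestors at level $m(A)$. There is a subforest $G$ with $Z\oplus G$ good such that, for each such $A\subseteq G$, the coloring $\gamma_A$ is constant on the crowns of $A$ in $G$ at levels $\geq m(A)$.
\end{proposition}

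\begin{proof}
Let $\Ec_0$ consist of the stems that contain some $A$ and two crowns of $A$, at levels $\geq m(A)$, with different $\gamma_A$-colors. Define an $m$-labeling by $w(A,b)=\gamma_A(b)$ if $m\geq m(A)$ and $w(A,b)=0$ otherwise. Suppose that $E\in\Ec_0$ has a crown $e\subseteq T(m)$. The two crowns that put $E$ into $\Ec_0$ can be continued to crowns of $A$ inside $e$, and these still have different colors. Thus no member of $\Ec_0$ is regular for $w$. So $\Ec_0$ is small, and Lemma~\ref{lem:small} applies.
\end{proof}

No effectiveness is assumed of the maps $A\mapsto m(A)$ and $A\mapsto\gamma_A$.

\section{Bounding the number of limiting colors}\label{sec:eventual}

\begin{definition}
Let $f$ color $\Sc_n(T)$, let $Y$ be a subforest, and let $1\leq t<n$. We say that $Y$ is \emph{eventually $\Theta$-colored by $f$ after $t$ levels} if each $A\in\Sc_t(Y)$ has a threshold $m$ such that $f(B)\in\Theta$ whenever $B\in\Sc_n(Y)$ begins with $A$ and has its other nodes above level $m$. We say that $Y$ is \emph{eventually $\Theta$-colored by $f$} if this holds for every $t$ with $1\leq t<n$.
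\end{definition}

The aim of this section is to obtain the conclusion of $\R(n)$ in this eventual sense (Proposition~\ref{prop:eventual}). Different trees of a reservoir may favor different colors, so we first need a way to prepare enough stems that one of them sees the same behavior in all its trees. The argument is in the spirit of the proof of strong cone avoidance for the Halpern--L\"auchli theorem in~\cite{ACDMP}.

\subsection{Groves and a covering lemma}

A \emph{grove} is a subforest of $T[c]$, where $c$ is a subset of a level that contains a transversal of $T$. We regard a grove both as a set of nodes and as a finite set of trees with a common set of levels. Every reservoir is a grove.

For groves $X$ and $Y$, write $Y\leq X$ if each tree of $Y$ lies in a tree of $X$ and each tree of $X$ contains a tree of $Y$. In this case, an \emph{$X$-section} of $Y$ is a set of trees of $Y$ with exactly one in each tree of $X$. It is a subforest of $X$. When $Y$ is itself a subforest of $X$, we identify its trees, and hence its $T$-sections, with those of $X$. Every stem of $T$ contained in a grove is contained in one of the grove's $T$-sections.

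Let $f_0,\dots,f_{r-1}$ color $\Sc_n(T)$. Their \emph{product on} a grove $X$ colors $A\in\Sc_n(X)$ by the list of all $f_s(A\cap\pi)$, for $s<r$ and $\pi$ a $T$-section of $X$. If a subforest of $X$ is $\Theta$-colored by the product, then each of its $T$-sections is colored by each $f_s$ within the corresponding projection of $\Theta$, a set of at most $|\Theta|$ colors. The same is true with `eventually' added. As the tuple ranges over a $\Pi^0_1$ class, its product ranges over a $\Pi^0_1$ class relative to $X$, by compactness.

Fix a good ideal $\Mc$ containing $T$. An \emph{$\Mc$-class} is a nonempty class of tuples of colorings, with fixed length and number of colors, that is $\Pi^0_1$ relative to a member of $\Mc$. A \emph{state} is a pair $(X,Q)$ of a grove $X\in\Mc$ and an $\Mc$-class $Q$. Write $(Y,R)\leq(X,Q)$ if $Y\leq X$ and $R\subseteq Q$. If moreover $Y$ is a subforest of $X$, then $(Y,R)$ is a \emph{refinement} of $(X,Q)$.

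\begin{lemma}\label{lem:cover}
Let $(X,Q)$ be a state, and let $P$ be a nonempty finite set. For each $p\in P$, let $\Dc_p$ be a set of states below $(X,Q)$ that has a member below every refinement of $(X,Q)$. There is a state $(X^*,Q^*)\leq(X,Q)$ such that every $P$-coloring of the $X$-sections of $X^*$ admits
\begin{itemize}
\item a color $p$ and a state $(Y,R)\in\Dc_p$ with $Q^*\subseteq R$, and
\item a subforest $Y^*$ of $Y$, consisting of trees of $X^*$, all of whose $X$-sections have color $p$.
\end{itemize}
\end{lemma}

\begin{proof}
We build states $(X,Q)=(X_0,Q_0)\geq(X_1,Q_1)\geq\cdots$. To pass from $t$ to $t+1$, treat in turn every pair $(y,p)$ with $y$ an $X$-section of $X_t$ and $p\in P$. Let $(X',Q')\leq(X_t,Q_t)$ be the current state. Choose one tree of $X'$ inside each tree of $y$, obtaining a subforest $y'$ of $X$, and choose $(Y,R)\in\Dc_p$ below $(y',Q')$. Replace the trees of $y'$ by those of $Y$, thin every other tree of $X'$ to a strong subtree with the same levels as $Y$, and replace $Q'$ by $R$. The result is again a state.

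The trees of the groves $X_t$ are the nodes of an auxiliary forest. Its level $t$ consists of the trees of $X_t$, and the parent of a tree is the tree of the previous grove that contains it. Its transversals are the $X$-sections of the $X_t$. Apply Corollary~\ref{cor:HL} to this forest and to $P$, obtaining $m$, and let $(X^*,Q^*)=(X_m,Q_m)$.

Given a coloring, we get a $t<m$, an $X$-section $y$ of $X_t$, and a set $M$ of trees of $X_m$ whose $X$-sections have a single color $p$, such that each tree of $X_{t+1}$ inside $y$ contains a member of $M$. Let $(Y,R)$ be the state chosen for $(y,p)$. Each tree of $Y$ contains a tree of $X_{t+1}$, and hence a member of $M$. Choosing one such member for each tree of $Y$ gives $Y^*$.
\end{proof}

\subsection{Colorings that are eventually constant}

The next proposition concerns a coloring of arbitrary complexity. A cone avoidance proof would replace that coloring by a weak member of a $\Pi^0_1$ class. We take only a partial solution to the class.

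\begin{proposition}\label{prop:constant}
Assume $\R(n)$. Let $Z$ be good, let $T$ be $Z$-recursive, and let $g\colon\Sc_n(T)\to k$ be any coloring by which $T$ is eventually $\{0\}$-colored. There is a subforest $G$ with $Z\oplus G$ good such that $g$ takes at most $d_{n-1}$ nonzero values on $\Sc_n(G)$.
\end{proposition}

\begin{proof}
Let $\Mc$ be a good ideal that contains $Z$ and is closed under $\R(n)$. Let $P$ be the set of all $\Theta\subseteq k$ of size at most $d_{n-1}$. A \emph{$\Theta$-condition} is a Mathias pair $(F,Y)$ with $Y\in\Mc$ such that every member of $\Sc_n(F\cup Y)$ that meets $F$ has $g$-color in $\Theta\cup\{0\}$. These conditions have the following property.
\begin{itemize}
\item[$(\ast)$] If a stem $E$ of $Y$ is $(\Theta\cup\{0\})$-colored by $g$, then some $\Theta$-condition extending $(F,Y)$ has stem $F\cup E$.
\end{itemize}
Indeed, it suffices to start the new reservoir above the thresholds of the finitely many stems of $T$ contained in $E$.

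Call a $\Theta$-condition \emph{stuck} if there is a test that no $\Theta$-condition extending it decides. Suppose that, for some $\Theta\in P$ and some subforest $X\in\Mc$ of $T$, no $\Theta$-condition extending $(\emptyset,X)$ is stuck. Then we can decide all tests in turn, and Lemma~\ref{lem:mathias} gives the required $G$. We show that the alternative is impossible.

In the alternative, Lemma~\ref{lem:cover} applies to the grove $T$, with $\Dc_\Theta$ given by the reservoirs of stuck $\Theta$-conditions. The classes in the states play no role here. Extensions of stuck conditions are stuck. So we obtain a grove $X^*\in\Mc$ and finitely many stuck $\Theta_j$-conditions $(F_j,Y_j)$, each $Y_j$ consisting of trees of $X^*$, such that every $P$-coloring of the $T$-sections of $X^*$ gives color $\Theta_j$ to all $T$-sections of $Y_j$ for some $j$. Let the test $\Uc_j$ witness that $(F_j,Y_j)$ is stuck.

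Let $Q$ be the class of $g'\colon\Sc_n(T)\to k$ such that, for every $j$, no stem $E$ of $Y_j$ that is $(\Theta_j\cup\{0\})$-colored by $g'$ has $F_j\cup E\in\Uc_j$. By $(\ast)$, we have $g\in Q$, so $Q$ is an $\Mc$-class. Apply $\R(n)$ to the products on $X^*$ of its members. This gives a $g'\in Q$ and a subforest $X'\in\Mc$ of $X^*$ in which each $T$-section $\pi$ is $\Theta_\pi$-colored by $g'$ for some $\Theta_\pi\in P$. For some $j$, we have $\Theta_\pi=\Theta_j$ on all $T$-sections of $Y_j$. Then every stem of $Y_j\cap X'$ is $\Theta_j$-colored by $g'$. Since $g'\in Q$, the condition $(F_j,Y_j\cap X')$ decides $\Uc_j$, a contradiction.
\end{proof}

\subsection{The Catalan bound}

\begin{proposition}\label{prop:eventual}
Let $n\geq2$, and assume $\R(q)$ for $1\leq q<n$. Let $Z$, $T$, and $Q$ be as in Theorem~\ref{thm:main}. There are an $f\in Q$, a set $\Theta$ of at most $d_{n-1}$ colors, and a subforest $G$ that is eventually $\Theta$-colored by $f$, with $Z\oplus G$ good.
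\end{proposition}

\begin{proof}
We first bound the number of limiting colors of each individual stem.

\begin{claim*}
There are an $f\in Q$ and a subforest $Y_0$, with $Z\oplus Y_0$ good, such that for all $1\leq t<n$ and $A\in\Sc_t(Y_0)$, the members of $\Sc_n(Y_0)$ that begin with $A$ and continue at sufficiently high levels use at most $d_{n-t-1}$ colors of $f$.
\end{claim*}

\begin{proof}
Let $\Mc$ be a good ideal that contains $Z$ and is closed under $\R(q)$ for $q<n$. We build Mathias pairs $(F_i,X_i)$ with $X_i\in\Mc$ and decreasing $\Mc$-classes $Q_i$, starting from $(\emptyset,T)$ and $Q$. At step $i$, choose a nonempty stem $E$ of $X_i$, with $F_i\cup E$ in the $i$th test if possible. Let $F_{i+1}=F_i\cup E$, and let $X=X_i[c]$ for a crown $c$ of $E$ in $X_i$.

For $1\leq q<n$ and $f\in Q_i$, color $B\in\Sc_q(X)$ by the list of the values $f(A\cup B[b])$, where $A\subseteq F_{i+1}$ is a stem of height $n-q$ and $b\subseteq c$ is a crown of $A$. By $\R(q)$, there are a subforest of $X$ in $\Mc$ and a set of at most $d_{q-1}$ lists such that some $f\in Q_i$ produces only these lists on the subforest. The colorings $f$ that do so form an $\Mc$-class. Carry this out successively for $q=1,\dots,n-1$, and call the resulting subforest and class $X_{i+1}$ and $Q_{i+1}$.

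By Lemma~\ref{lem:mathias}, $Y=\bigcup_iF_i$ is a subforest with $Z\oplus Y$ good. By compactness, there is an $f\in\bigcap_iQ_i$. For $1\leq t<n$ and $A\in\Sc_t(Y)$, choose $i$ with $A\subseteq F_i$, and let $m(A)$ be the first level of $Y$ above $F_i$. For a crown $b$ of $A$ in $Y$ at that level, let
\[
\gamma_A(b)=\{f(A\cup B):B\in\Sc_{n-t}(Y[b])\}.
\]
By construction, this set has at most $d_{n-t-1}$ elements. Proposition~\ref{prop:crowns}, applied to $Y$ and $Z\oplus Y$ with $N=n-1$, gives $Y_0$.
\end{proof}

Let $\Theta_0=\emptyset$. For $1\leq t<n$, we find a subforest $Y_t$ of $Y_{t-1}$ and a set $\Theta_t\supseteq\Theta_{t-1}$ such that $Z\oplus Y_t$ is good and $Y_t$ is eventually $\Theta_t$-colored by $f$ after $s$ levels for each $1\leq s\leq t$.

For $A\in\Sc_t(Y_{t-1})$, let $g(A)$ be the set of colors outside $\Theta_{t-1}$ that $f$ takes on arbitrarily high continuations of $A$ in $Y_{t-1}$. By the claim, $|g(A)|\leq d_{n-t-1}$. Moreover, $Y_{t-1}$ is eventually $\{\emptyset\}$-colored by $g$. Indeed, suppose that $A$ begins with a stem $A_0$ of height $s$, where $1\leq s<t$, and continues above the threshold of $A_0$. Then every continuation of $A$ to height $n$ has $f$-color in $\Theta_{t-1}$.

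Proposition~\ref{prop:constant} at height $t$, with $\emptyset$ as the color $0$, gives a subforest $Y_t$ on which $g$ takes at most $d_{t-1}$ nonempty values. Let $\Theta_t$ be the union of $\Theta_{t-1}$ and these values. Then $Y_t$ is as required, and $|\Theta_t|\leq|\Theta_{t-1}|+d_{t-1}d_{n-t-1}$. Finally, take $G=Y_{n-1}$ and $\Theta=\Theta_{n-1}$, and note that
\[
|\Theta|\leq\sum_{t=1}^{n-1}d_{t-1}d_{n-t-1}=d_{n-1}.\qedhere
\]
\end{proof}

\section{The weakness of the Ramsey-type K\"onig's lemma for stems}\label{sec:forcing}

We now prove $\R(n)$, assuming $\R(q)$ for $q<n$. Knowing the coloring $f$ of Proposition~\ref{prop:eventual} would let us thin the subforest greedily, but $f$ need not be good. Instead we use a forcing in the style of Liu~\cite{Liu15}, in which a stem respects several members of the class at once. These members may have different limiting colors. We therefore keep a stem for every pattern of limiting colors that actually occurs.

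Fix a good $Z$, a $Z$-recursive forest $T$, and a nonempty $\Pi^{0,Z}_1$ class $Q_0$ of $k$-colorings of $\Sc_n(T)$. Let $\Mc$ be a good ideal containing $Z$ and, if $n\geq2$, closed under Proposition~\ref{prop:eventual}. A \emph{palette} is a subset of $k$ of size at most $d_{n-1}$. In each state $(X,Q)$ below, $Q$ consists of tuples $\vec f=(f_s)_{s\in L}$ of members of $Q_0$, for a finite index set $L$ depending on $Q$.

\begin{definition}
A \emph{profile} for $(X,Q)$ assigns a palette $p(s,\pi)$ to each $s\in L$ and each $T$-section $\pi$ of $X$. For $\vec f\in Q$ and a subforest $Y\in\Mc$ of $X$, we say that $(\vec f,Y)$ \emph{has profile $p$} in the following cases.
\begin{itemize}
\item If $n\geq2$: each $T$-section $\pi$ of $Y$ is eventually $p(s,\pi)$-colored by $f_s$, for every $s$.
\item If $n=1$: $Y$ has a subforest, not necessarily in $\Mc$, each of whose $T$-sections $\pi$ is $p(s,\pi)$-colored by $f_s$, for every $s$.
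\end{itemize}
The state \emph{realizes} $p$ if some such $(\vec f,Y)$ has profile $p$.
\end{definition}

Every state realizes a profile. For $n\geq2$, apply Proposition~\ref{prop:eventual} to the products on $X$ of the members of $Q$. For $n=1$, apply Theorem~\ref{thm:HL}~(i) to one such product.

\begin{definition}
A \emph{part} of $(X,Q)$ is a tuple $\alpha=(F,C,I,\Theta)$ such that
\begin{itemize}
\item $F$ is a stem of $T$, and $C$ is a set of trees of $X$ that forms a reservoir for $F$;
\item $I\subseteq L$ is nonempty, and $\Theta$ is a palette;
\item $f_s(A)\in\Theta$ for all $\vec f\in Q$, all $s\in I$, and all $A\in\Sc_n(F\cup C)$ that meet $F$.
\end{itemize}
The part \emph{matches} $p$ if $p(s,\pi)=\Theta$ for all $s\in I$ and all $T$-sections $\pi$ of $C$. A \emph{condition} is a state together with finitely many parts such that every realized profile is matched by one of them.
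\end{definition}

In an \emph{extension} of a condition, each part $(F',C',I',\Theta)$ is assigned a \emph{parent} $(F,C,I,\Theta)$ in the old condition, with the same palette. We require that $(F',C')$ extend $(F,C)$ as a Mathias pair, and that each $\vec f'$ in the new class have an $\vec f$ in the old class with $\{f_s:s\in I\}\subseteq\{f'_s:s\in I'\}$.

A stem $E$ of $C$ is \emph{admissible} for $\alpha$ and $\vec f$ if it is $\Theta$-colored by $f_s$ for every $s\in I$. Equivalently, $F\cup E$ is $\Theta$-colored by these colorings. The part $\alpha$ \emph{excludes} a family $\Uc$ if no $\vec f\in Q$ has an admissible $E$ with $F\cup E\in\Uc$. It follows from the definition of extension that a part excludes every family that its parent excludes.

\begin{lemma}\label{lem:decide}
For every test $\Uc$, every condition has an extension in which each part either has its stem in $\Uc$ or excludes $\Uc$. If all stems of the condition have height at least $h$, then it has an extension in which all stems have height at least $h+1$.
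\end{lemma}

\begin{proof}
Passing to a refinement of the state, with the corresponding parts, gives an extension. Under refinement, the finite set of realized profiles can only shrink, and the finite set of parts that exclude $\Uc$ can only grow. So we may assume that no refinement of our state $(X,Q)$ changes either set. Let $P$ be the set of realized profiles.

Fix $p\in P$, and choose a part $\alpha_p=(F,C,I,\Theta)$ that matches it. For a grove $Y\leq X$, let $C_Y$ be the set of trees of $Y$ that lie in trees of $C$. If $\alpha_p$ excludes $\Uc$, let $\Dc_p$ be the set of all refinements $(Y,R)$ of $(X,Q)$, and attach the part $(F,C_Y,I,\Theta)$ to each. Otherwise, let $\Dc_p$ be the set of states $(Y,R)\leq(X,Q)$ that have a part $(F\cup E,C_Y,I,\Theta)$, with $E$ a stem of $C$ and $F\cup E\in\Uc$. Attach one such part to each.

\begin{claim*}
Every refinement $(X',Q')$ of $(X,Q)$ has a member of $\Dc_p$ below it.
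\end{claim*}

\begin{proof}
We may assume that $\alpha_p$ does not exclude $\Uc$. The refinement still realizes $p$, say by $(\vec f,Y)$. Consider the members of $Q'$ that have no admissible stem $E$ of $C_Y$ with $F\cup E\in\Uc$. If there were any, they would form an $\Mc$-class, giving a refinement in which $\alpha_p$ excludes $\Uc$. So there are none, and in particular $\vec f$ has such a stem $E$.

Choose a crown $c$ of $E$ in $C_Y$. If $n\geq2$, choose it above the thresholds, for all $f_s$ with $s\in I$, of all stems of $T$ contained in $E$ of heights $1,\dots,n-1$. These thresholds exist because $\alpha_p$ matches $p$. Let $Y'$ consist of $Y[c]$ together with the trees of $Y$ outside $C_Y$, thinned to the levels of $Y[c]$.

Consider an $A\in\Sc_n(F\cup E\cup Y[c])$ that meets $F\cup E$, and an $s\in I$. If $A$ meets $F$, then $f_s(A)\in\Theta$ because $\alpha_p$ is a part. If $A\subseteq E$, then $f_s(A)\in\Theta$ by admissibility. In the remaining case, $f_s(A)\in\Theta$ by the choice of $c$. Thus the members of $Q'$ that satisfy all these constraints form an $\Mc$-class $R$, and $(Y',R)\in\Dc_p$.
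\end{proof}

Let $(X^*,Q^*)$ be given by Lemma~\ref{lem:cover}. For each $P$-coloring of its $X$-sections, take $p$, $(Y,R)$, and $Y^*$ as in that lemma. Restrict the part attached to $(Y,R)$ by replacing $C_Y$ with $C_{Y^*}$. This gives a part of $(X^*,Q^*)$, whose parent we declare to be $\alpha_p$. Each of the finitely many new parts has its stem in $\Uc$ or excludes $\Uc$.

We check that every profile $p^*$ realized by $(X^*,Q^*)$ is matched. The restriction of $p^*$ to an $X$-section of $X^*$ is a profile realized by $(X,Q)$, so restriction defines a $P$-coloring of the $X$-sections. Take the corresponding $p$ and $Y^*$, and write $\alpha_p=(F,C,I,\Theta)$. Any $T$-section $\pi$ of $C_{Y^*}$ extends to an $X$-section of $Y^*$, on which $p^*$ restricts to $p$. As $\alpha_p$ matches $p$, we have $p^*(s,\pi)=\Theta$ for all $s\in I$. So the new part matches $p^*$.

For the last assertion, take $\Uc=\Uc_{h+1}$. It suffices to see that no $\alpha_p$ excludes $\Uc$. If $n\geq2$, every transversal of $C$ is admissible. If $n=1$, the subforest witnessing that $p$ is realized contains an admissible transversal of $C$.
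\end{proof}

\begin{lemma}\label{lem:diverge}
Let $\Phi$ be a functional with bound $b$. Every condition has an extension such that, for some $x$, each part either has its stem in $\Uc_\Phi$ or excludes $\{F:\Phi^F(x)\da\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decide}, assume that each part has its stem in $\Uc_\Phi$ or excludes $\Uc_\Phi$. Let $(X,Q)$ be the state, and let $K$ be the number of parts. For $V\subseteq2^x$, let $Q_{x,V}$ be the class of $\vec f\in Q$ with the following property: if a part $(F,C,I,\Theta)$ excludes $\Uc_\Phi$, if $E$ is admissible for it and $\vec f$, and if $\Phi^{F\cup E}(x)\da$, then $\Phi^{F\cup E}(x)$ meets $V$.

These classes are uniformly $\Pi^0_1$ relative to a member of $\Mc$, and $Q_{x,\Cc_x}=Q$. By Lemma~\ref{lem:pierce}, there is an $x$ such that $\Vc=\{V:Q_{x,V}\neq\emptyset\}$ is not $Kb$-pierceable. The new state has grove $X$ and class $\prod_{V\in\Vc}Q_{x,V}$, with index set $\Vc\times L$. Each old part $(F,C,I,\Theta)$ is the parent of all parts
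\[
(F,C,\Vc'\times I,\Theta),\qquad\text{where $\Vc'\subseteq\Vc$ is not $b$-pierceable.}
\]

A profile realized by the new state restricts, for each $V\in\Vc$, to a profile realized by $(X,Q)$. Choose an old part $\alpha_V$ that matches this restriction. Since $\Vc$ is not $Kb$-pierceable, there is an old part $\alpha$ such that $\Vc'=\{V:\alpha_V=\alpha\}$ is not $b$-pierceable. The corresponding new part matches the profile. Thus we have a condition, and it is an extension.

Suppose that the parent of $(F,C,\Vc'\times I,\Theta)$ excludes $\Uc_\Phi$. If $E$ were admissible for the new part and $\Phi^{F\cup E}(x)\da$, then this set of at most $b$ strings would meet every member of $\Vc'$. That is impossible, so the new part excludes convergence at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the state $(T,Q_0)$, with $L=\{0\}$, and with one part $(\emptyset,T,\{0\},\Theta)$ for each palette $\Theta$. Alternately use Lemma~\ref{lem:decide} to increase the minimum height of the stems and Lemma~\ref{lem:diverge} to treat the next functional. Every condition has a part, because every state realizes a profile. By K\"onig's lemma, there is an infinite sequence of parts, one from each condition, in which each is the parent of the next. Let $\Theta$ be their common palette, and let $G$ be the union of their stems.

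Then $G$ is a subforest. Each of its initial segments is $\Theta$-colored by some member of $Q_0$, so by compactness a single member of $Q_0$ does this for all of $G$. For each functional $\Phi$, either some $\Phi^G(x)$ misses $\Cc_x$ or some $\Phi^G(x)$ diverges. Hence $Z\oplus G$ is good. This proves $\R(n)$ and completes the induction.
\end{proof}

\section{The strength of Milliken's tree theorem and its applications}\label{sec:applications}

\subsection{Milliken's tree theorem}

\begin{theorem}\label{thm:model}
There is an $\omega$-model of $\rca$ that satisfies $\pmtt^n_{<\infty,d_{n-1}}$ for every $n\geq1$ and contains no Martin-L\"of random set. In particular, it does not satisfy $\wwkl$.
\end{theorem}

\begin{proof}
Let $\Cc=\{X:\forall x\,(K(X\restriction x)\geq x-1)\}$, where $K$ is prefix-free complexity. This is a $\Pi^0_1$ class of positive measure. A recursive $b$-enumeration would give each $\Cc_x$ a member of complexity at most $2\log x+O(1)$, so the empty set is good. Take a good ideal closed under all the statements $\R(n)$. Considering classes with one member shows that it satisfies each $\pmtt^n_{<\infty,d_{n-1}}$. It contains no member of $\Cc$, since a member computes a $1$-enumeration. Hence it fails $\wwkl$. It contains no random set because every Martin-L\"of random set has a tail in each $\Pi^0_1$ class of positive measure~\cite{Kucera}.
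\end{proof}

\begin{theorem}\label{thm:classification}
For all $n,\ell\geq1$, the following are equivalent:
\begin{itemize}
\item[(i)] every $\omega$-model of $\rca+\pmtt^n_{<\infty,\ell}$ satisfies $\aca$;
\item[(ii)] every such model satisfies $\wkl$;
\item[(iii)] every such model satisfies $\wwkl$;
\item[(iv)] $\ell<d_{n-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (i)$\to$(ii)$\to$(iii) are standard. Theorem~\ref{thm:model} gives (iii)$\to$(iv), and Theorem~\ref{thm:CP} gives (iv)$\to$(i).
\end{proof}

Moving to the next Catalan number removes the restriction on the complexity of the coloring. Here $\Cc$ is again any nonempty $\Pi^0_1$ class.

\begin{theorem}\label{thm:strong}
Let $Z$ be good, let $T$ be a $Z$-recursive forest, and let $g\colon\Sc_n(T)\to k$ be arbitrary. There is a subforest $G$ with $Z\oplus G$ good such that $g$ takes at most $d_n$ values on $\Sc_n(G)$.
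\end{theorem}

\begin{proof}
We first build $h\colon\Sc_n(T)\times\omega\to k$ with $\lim_mh(A,m)=g(A)$ and $Z\oplus h$ good. A condition is a finite part of $h$ together with a finite set of stems $A$ for which all new values $h(A,m)$ must equal $g(A)$. We eventually put every stem into this finite set. Given a functional $\Phi$, extend the finite part so that some $\Phi^h(x)$ misses $\Cc_x$, if possible. If this is impossible, then $\Phi^h$ is not total. Otherwise a search through the permitted finite extensions, which needs only finitely many values of $g$, would give a $Z$-recursive enumeration with the same bound as $\Phi$.

For $A\in\Sc_n(T)$ and a crown $b\subseteq T(m)$ of $A$, let $f(A\cup b)=h(A,m)$. By $\R(n+1)$ relative to $Z\oplus h$, there is a subforest $G$, with $Z\oplus G$ good, on which $f$ takes at most $d_n$ values. For each $A\in\Sc_n(G)$, the color $g(A)$ is among them.
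\end{proof}

\subsection{The rationals and the Rado graph}

\begin{definition}{\ }
\begin{itemize}
\item $\dt^n_{<\infty,\ell}$ is the statement ``every finite coloring of the $n$-element subsets of $\mathbb{Q}$ takes at most $\ell$ values on some subset order-isomorphic to $\mathbb{Q}$.''
\item $\rg^n_{<\infty,\ell}$ is the statement ``every finite coloring of the $n$-element sets of vertices of a Rado graph takes at most $\ell$ values on some induced Rado subgraph.''
\end{itemize}
\end{definition}

The reduction of these statements to Milliken's theorem is classical (see~\cite{Todorcevic}). We include it in order to count the colors.

\begin{theorem}\label{thm:applications}
The model of Theorem~\ref{thm:model} satisfies $\dt^2_{<\infty,4}$ and $\rg^2_{<\infty,8}$. For every $n$, it satisfies $\dt^n_{<\infty,\ell}$ and $\rg^n_{<\infty,\ell}$ for all sufficiently large $\ell$. So these statements, even together, do not imply $\wwkl$ over $\rca$.
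\end{theorem}

\begin{proof}
Order $2^{<\omega}$ by $\sigma0\tau<\sigma<\sigma1\tau'$, which makes it recursively isomorphic to $\mathbb{Q}$. Also make it a graph by joining $u$ and $v$ when $|u|<|v|$ and $v(|u|)=1$. This graph embeds into any Rado graph, with the embedding and its range recursive in that graph. So in both cases it suffices to treat a coloring $f$ of the $n$-element subsets of $2^{<\omega}$.

For a stem or subforest $A$ of $2^{<\omega}$, let $\iota_A$ be the canonical map from $2^{<h}$ or $2^{<\omega}$ onto $A$, in which $\iota_A(\sigma i)$ extends $\iota_A(\sigma)i$. It preserves both the order and the graph. Let $B\subseteq2^{<\omega}$ be recursive. Suppose that there are $t$ \emph{shapes} $S\subseteq2^{<h}$ of size $n$ such that every $n$-element subset of $B$ is $\iota_A(S)$ for some shape $S$ and some $A\in\Sc_h(2^{<\omega})$. Color each such $A$ by the list of the $t$ values $f(\iota_A(S))$. The model contains a subforest $G$ that uses at most $d_{h-1}$ lists. Then $\iota_G(B)$ is a copy of $B$ in the model, and $f$ takes at most $td_{h-1}$ values on it.

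The closure of $n$ strings under meets has at most $2n-1$ elements, and so it lies in a stem of height $2n-1$. Thus for any $B$ we may take $h=2n-1$, with $t$ depending only on $n$. It remains to give suitable sets $B$ and to count their shapes for $n=2$.

For the rationals, choose a recursive injection $N\colon2^{<\omega}\to\omega$ with $N(\sigma)>|\sigma|$. Form $u_\sigma$ by replacing each $0$ of $\sigma$ by $000$ and each $1$ by $110$, appending $100$, and padding with zeros to length $3N(\sigma)+2$. The $u_\sigma$ form an antichain ordered like the $\sigma$. Their lengths are distinct, and a longer one has the digit $0$ at the length of a shorter one. So the two shapes $\{0,10\}$ and $\{1,00\}$ suffice, and $2d_2=4$.

For the Rado graph, fix a recursive copy on $\omega$. Let $u_j$ have length $2j+1$, with $u_j(2j)=1$. For $i<j$, let $u_j(2i)=0$, and let $u_j(2i+1)=1$ exactly when $i$ and $j$ are adjacent. The $u_j$ form an antichain with distinct lengths that induces a Rado graph. The four shapes $\{0,1a\}$ and $\{1,0a\}$, for $a<2$, suffice, and $4d_2=8$.
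\end{proof}

\begin{corollary}
For $\ell\geq2$, $\rca\vdash\dt^2_{<\infty,\ell}\to\wkl$ if and only if $\ell\leq3$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:applications} with the fact that $\dt^2_{<\infty,3}$ implies $\aca$ over $\rca$~\cite{ACDMP}.
\end{proof}

\section{Summary and open questions}

The table records the situation over $\omega$-models. The middle column comes from~\cite{CP,ACDMP}, and the last column comes from Section~\ref{sec:applications}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
Statement & implies $\aca$ & does not imply $\wwkl$\\ \hline
$\pmtt^n_{<\infty,\ell}$ & $\ell<d_{n-1}$ & $\ell\geq d_{n-1}$\\ \hline
$\dt^2_{<\infty,\ell}$ & $\ell\leq3$ & $\ell\geq4$\\ \hline
\end{tabular}
\end{center}

For the Rado graph we have proved only an upper bound on the number of colors needed.

\begin{question}
Is $8$ the least $\ell$ such that $\rca\nvdash\rg^2_{<\infty,\ell}\to\wkl$?
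\end{question}

Liu's theorem for pairs~\cite{Liu15} applies to every closed set $\Cc$. So does Section~\ref{sec:crowns}, but the proofs of Proposition~\ref{prop:constant} and Lemma~\ref{lem:decide} use the fact that the tests are r.e.

\begin{question}
Does Theorem~\ref{thm:main} hold for every nonempty closed set $\Cc\subseteq2^\omega$?
\end{question}

\end{document}
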